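\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Lor}{\mathrm{L}}
\newcommand{\St}{\mathrm{S}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sign}{sign}

\title[Balls of Lorentzian and real stable polynomials]
{A short proof that spaces of Lorentzian and real stable polynomials are balls}
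\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Br\"and\'en's theorem that the projective space of
Lorentzian polynomials is homeomorphic to a closed Euclidean ball. The proof is a
maximum principle for one explicit linear flow, and it uses nothing about Lorentzian
polynomials beyond their definition. The method also yields the versions of the theorem
for polynomials with degree bounds and for real stable polynomials.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
Real stable and Lorentzian polynomials have become standard sources of inequalities in
combinatorics and probability, see \cite{ALOV,BBL,BH,Gur}. The sets formed by these
polynomials are in general not convex, but their topology is very simple.
Br\"and\'en and Huh \cite{BH} conjectured that the projective space $\PP\Lor_n^d$ of
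Lorentzian polynomials of degree $d$ in $n$ variables is a closed ball.
Br\"and\'en \cite{Br} proved this, together with its analogs for Lorentzian polynomials
with degree bounds and for real stable polynomials. The purpose of this note is to give a
simpler proof of these results.

The proof in \cite{Br} passes to multiaffine polynomials in $nd$ variables and runs the
symmetric exclusion process. Invariance under this flow comes from the theory of linear
preservers \cite{BH} and the Trotter product formula. A separate complex analytic argument
with discriminants moves the boundary into the interior, and a lemma of Galashin, Karp and
Lam \cite{GKL} produces the ball. Dong and Shi \cite{DS} recently found a second proof,
which extends to arbitrary open convex cones. They apply the same lemma to a nonlinear
flow, obtained by perturbing a diagonal contraction with a term that is cut off by a
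distance function.

We stay in the original variables and use the flow generated by
\begin{equation}\label{gen}
\LL=\sum_{i,j=1}^n w_i\partial_j-\sum_{i=1}^n (w_i\partial_i)^2,
\qquad \partial_j=\partial/\partial w_j.
\end{equation}
Up to sign and an additive constant, this is a Bose--Hubbard Hamiltonian for $d$ particles
on the complete graph. The first sum makes all coefficients positive, and the second
pushes zero eigenvalues of Hessians to the negative side. One short computation
(Lemma~\ref{null}) then shows both that $\PP\Lor_n^d$ is invariant and that its boundary
moves into its interior. In suitable coordinates the flow is a dilation, so the space is
star-shaped and can be rescaled radially to a ball. Apart from basic linear algebra, the
only result quoted in this proof is Perron's theorem on positive matrices.

The plan of contracting the space by a self-adjoint linear flow is taken from
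\cite{GKL,Br}, and the last step of Proposition~\ref{ball} is an elementary special case
of \cite[Lemma~2.3]{GKL}. Testing a flow on null vectors is the idea of Hamilton's maximum
principle \cite{Ham}. Each sum in \eqref{gen} generates familiar operators: nonnegative
changes of variables, see \cite[Theorem~2.10]{BH}, and Laguerre's multiplier sequence
$q^{k^2}$, $0<q<1$. Generators of stability preserving semigroups are studied in general
by Wei \cite{Wei}. Our contribution is the use of \eqref{gen} for this problem, and the
direct argument that it permits.

Section~\ref{flow} contains the computation. In Section~\ref{balls} we deduce the main
theorem (Theorem~\ref{main}), and then add degree bounds. Section~\ref{stable} treats real
stable polynomials, and the last section comments on related spaces.

\section{Lorentzian polynomials and the Bose--Hubbard flow}\label{flow}
Write $\HH_n^d$ for the vector space of real forms of degree $d$ in $w_1,\ldots,w_n$. We
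assume $n,d\geq 2$, since otherwise the projective spaces below are simplices or points.
Let $\ee_1,\ldots,\ee_n$ be the standard basis of $\RR^n$, let $\one$ be their sum, and
let $\Delta_n^d=\{\gamma\in\NN^n \mid \gamma_1+\cdots+\gamma_n=d\}$. We expand
$f\in\HH_n^d$ as
$$
f=\sum_{\gamma\in\Delta_n^d}c_\gamma(f)\frac{\ww^\gamma}{\gamma!}.
$$
For $\alpha\in\Delta_n^{d-2}$, the Hessian of the quadratic $\partial^\alpha f$ is the
matrix
$$
Q_\alpha(f)=\big(c_{\alpha+\ee_k+\ee_l}(f)\big)_{k,l=1}^n.
$$
Following \cite{BH}, we call $f$ \emph{strictly Lorentzian} if its coefficients are
positive and every $Q_\alpha(f)$ has signature $(+,-,\ldots,-)$. Such polynomials form an
open cone, where a \emph{cone} is a set closed under multiplication by positive numbers.
Its closure $\Lor_n^d$ is the set of \emph{Lorentzian} polynomials. For a cone $C$ of
polynomials with nonnegative coefficients, put $\PP C=\{f\in C \mid f(\one)=1\}$.

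Strictly Lorentzian polynomials exist. Indeed,
\begin{equation}\label{norm}
\|\alpha+\ee_k+\ee_l\|^2=\|\alpha\|^2+2+2\alpha_k+2\alpha_l+2\delta_{kl}
\end{equation}
for the Euclidean norm, so the choice $c_\gamma=2^{-\|\gamma\|^2}$ makes every $Q_\alpha$
congruent to $\one\one^T-\frac34I$.

If $f$ is Lorentzian, then by continuity each $Q=Q_\alpha(f)$ has at most one positive
eigenvalue. It is therefore not positive definite on any plane, which gives the reverse
Cauchy--Schwarz inequality
\begin{equation}\label{cs}
(\uu^TQ\uu)(\xx^TQ\xx)\leq(\uu^TQ\xx)^2
\quad\text{whenever } \uu^TQ\uu>0.
\end{equation}

Let $T_s=e^{s\LL}$, $s\in\RR$, be the flow on $\HH_n^d$ generated by \eqref{gen}. In terms
of coefficients,
\begin{equation}\label{coef}
c_\gamma(\LL f)=\sum_{i,j}\gamma_i\,c_{\gamma-\ee_i+\ee_j}(f)-\|\gamma\|^2c_\gamma(f).
\end{equation}
Here and below, terms with a vanishing factor $\gamma_i$ or $\alpha_i$ are omitted. We give
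$\HH_n^d$ the inner product
$\langle f,g\rangle=\sum_\gamma c_\gamma(f)c_\gamma(g)/\gamma!$.

\begin{lemma}\label{matrix}
The operator $\LL$ is self-adjoint. Its matrix in the monomial basis is irreducible and
has nonnegative off-diagonal entries.
\end{lemma}

\begin{proof}
The adjoint of $w_i\partial_j$ is $w_j\partial_i$. The rest follows from \eqref{coef},
since any two points of $\Delta_n^d$ are joined by steps
$\gamma\mapsto\gamma-\ee_i+\ee_j$.
\end{proof}

\begin{lemma}\label{null}
Let $f\in\Lor_n^d$ have positive coefficients. If $Q_\alpha(f)\xx=0$ and $\xx\neq0$, then
$\xx^TQ_\alpha(\LL f)\xx<0$.
\end{lemma}

\begin{proof}
Abbreviate $Q_\beta(f)$ to $Q_\beta$, and put $Q=Q_\alpha$. By \eqref{coef} with
$\gamma=\alpha+\ee_k+\ee_l$, the $(k,l)$ entry of $Q_\alpha(\LL f)$ is
$$
\sum_{i,j}\alpha_i(Q_{\alpha-\ee_i+\ee_j})_{kl}+(Q\one)_k+(Q\one)_l
-\|\alpha+\ee_k+\ee_l\|^2Q_{kl}.
$$
Insert \eqref{norm}, multiply by $x_kx_l$, and sum over $k$ and $l$. Because $Q\xx=0$, all
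that remains is
\begin{equation}\label{key}
\xx^TQ_\alpha(\LL f)\xx=\sum_{i,j}\alpha_i\,\xx^TQ_{\alpha-\ee_i+\ee_j}\xx
-2\sum_kQ_{kk}x_k^2.
\end{equation}
The last sum is positive. Let $\alpha_i>0$ and $\beta=\alpha-\ee_i+\ee_j$. As
$\beta+\ee_i=\alpha+\ee_j$, we have
\begin{equation}\label{column}
Q_\beta\ee_i=Q\ee_j,\qquad\text{and so}\qquad \ee_i^TQ_\beta\xx=0.
\end{equation}
Now \eqref{cs}, applied to $Q_\beta$ with $\uu=\ee_i$, gives $\xx^TQ_\beta\xx\leq0$.
\end{proof}

\begin{lemma}\label{max}
Let $f\in\Lor_n^d$ have positive coefficients. If $T_sf\in\Lor_n^d$ for all $s<0$ close to
$0$, then $f$ is strictly Lorentzian.
\end{lemma}

\begin{proof}
Each $Q_\alpha(f)$ has exactly one positive eigenvalue, so we must show that it is
nonsingular. Suppose that $Q_\alpha(f)\xx=0$ with $\xx\neq0$. Put $Q(s)=Q_\alpha(T_sf)$
and
$$
G(s)=\big(\one^TQ(s)\one\big)\big(\xx^TQ(s)\xx\big)-\big(\one^TQ(s)\xx\big)^2.
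$$
Then $G(0)=0$, and $G(s)\leq0$ for $s<0$ close to $0$ by \eqref{cs}. Hence $G'(0)\geq0$.
But $G'(0)=\big(\one^TQ(0)\one\big)\big(\xx^TQ_\alpha(\LL f)\xx\big)$, which is negative
by Lemma~\ref{null}.
\end{proof}

\section{Lorentzian balls}\label{balls}
We state the remaining step in a form that we can use three times. Let $V\neq0$ be a
subspace of $\HH_n^d$ spanned by monomials. Call $f\in V$ \emph{positive} if each of these
monomials has a positive coefficient in $f$.

\begin{proposition}\label{ball}
Let $A$ be a self-adjoint operator on $V$ whose matrix in the monomial basis is
irreducible and has nonnegative off-diagonal entries. Let $U$ be a nonempty open cone in
$V$ consisting of positive polynomials, and let $C$ be its closure. Assume that
\begin{itemize}
\item[$(*)$] if $f\in C$ is positive and $e^{sA}f\in C$ for all $s<0$ close to $0$, then
$f\in U$.
\end{itemize}
Then $\PP C$ is homeomorphic to a closed Euclidean ball of dimension $N=\dim V-1$.
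\end{proposition}

\begin{proof}
For large $a$ the matrix of $A+aI$ is nonnegative and irreducible. Hence all entries of
$e^{sA}=e^{-sa}e^{s(A+aI)}$ are positive when $s>0$.

Suppose that the orbit of some $f\in U$ leaves $U$, and let $r>0$ be the first time that it
does so. Then $e^{rA}f$ satisfies the hypotheses of $(*)$ and is not in $U$, a
contradiction. So $e^{sA}U\subseteq U$ for all $s\geq0$, and taking closures gives
$e^{sA}C\subseteq C$. A second application of $(*)$ now yields
\begin{equation}\label{inward}
e^{sA}(C\setminus\{0\})\subseteq U\qquad\text{for all } s>0.
\end{equation}

By Perron's theorem \cite{BP}, the largest eigenvalue of $e^A$ is simple and has a positive
eigenvector. Thus $A$ has an orthonormal eigenbasis $f_0,\ldots,f_N$, with $f_0$ positive
and with eigenvalues $\lambda_0>\lambda_1\geq\cdots\geq\lambda_N$. Since $f_0$ is positive,
the set $K=\{f\in C\mid\langle f,f_0\rangle=1\}$ is compact, and rescaling is a
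homeomorphism from $K$ to $\PP C$. Parametrize the hyperplane $\langle f,f_0\rangle=1$ by
the homeomorphism
$$
\RR^N\ni\yy\longmapsto f_0+\sum_{j=1}^N\sign(y_j)\,|y_j|^{\lambda_0-\lambda_j}f_j.
$$
In these coordinates $e^{-s\lambda_0}e^{sA}$ is the dilation $\yy\mapsto e^{-s}\yy$. By
\eqref{inward}, $K$ therefore corresponds to a nonempty compact set $B\subset\RR^N$ with
$$
\theta B\subseteq\Int B\qquad\text{for all } 0<\theta<1.
$$
Letting $\theta\to0$ shows that $0\in B$, and then $0\in\theta B\subseteq\Int B$. So the
gauge $\rho(\yy)=\inf\{r>0\mid\yy\in rB\}$ is finite, positively homogeneous, and zero only
at the origin. It is continuous, because for $r>0$ the set $\{\rho\leq r\}=rB$ is closed
and the set $\{\rho<r\}=r\Int B$ is open. Hence $\yy\mapsto\rho(\yy)\yy/\|\yy\|$, with
$0\mapsto0$, is a continuous bijection from the compact set $B$ to the closed unit ball,
and thus a homeomorphism.
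\end{proof}

\begin{theorem}\label{main}
For all $n$ and $d$, $\PP\Lor_n^d$ is homeomorphic to a closed Euclidean ball, of
dimension $\binom{n+d-1}{d}-1$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{ball} to $V=\HH_n^d$, $A=\LL$, and the cone $U$ of strictly
Lorentzian polynomials. Its hypotheses are Lemmas~\ref{matrix} and~\ref{max}.
\end{proof}

This completes the proof of the main theorem. To impose degree bounds we truncate the
generator. Let $\kappa$ be a vector of $n$ positive integers with sum at least $d$, and let
$\Delta_\kappa^d=\{\gamma\in\Delta_n^d\mid\gamma\leq\kappa\}$. Denote by $\HH_\kappa^d$ the
span of the corresponding monomials, by $\pi$ the orthogonal projection onto
$\HH_\kappa^d$, and put $\Lor_\kappa^d=\Lor_n^d\cap\HH_\kappa^d$.

The polynomials in $\Lor_\kappa^d$ need not have full support, so to recognize them we use,
as does \cite{Br}, the following description \cite[Theorem~2.25]{BH}. A polynomial
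$f\in\HH_n^d$ with nonnegative coefficients is Lorentzian if and only if every
$Q_\alpha(f)$ has at most one positive eigenvalue and its support $J$ is
$\mathrm M$-convex. The latter means that if $\gamma,\gamma'\in J$ and
$\gamma_i>\gamma_i'$, then $\gamma-\ee_i+\ee_j\in J$ for some $j$ with
$\gamma_j<\gamma_j'$. For $J=\Delta_\kappa^d$, every such $j$ will do.

\begin{theorem}\label{bounds}
For every such $\kappa$, $\PP\Lor_\kappa^d$ is homeomorphic to a closed Euclidean ball, of
dimension $|\Delta_\kappa^d|-1$.
\end{theorem}

\begin{proof}
Take $V=\HH_\kappa^d$ and $A=\pi\LL|_V$. This operator is self-adjoint with nonnegative
off-diagonal entries, and it is irreducible by the exchange property just noted.

Let $f\in V$ be positive. Then $Q_\alpha(f)=0$ unless $\alpha\leq\kappa$. For
$\alpha\leq\kappa$, the nonzero columns of $Q_\alpha(f)$ are exactly those indexed by the
nonempty set $F_\alpha=\{k\mid\alpha_k<\kappa_k\}$, since every vector of $\NN^n$ below
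$\kappa$ with sum less than $d$ lies below a point of $\Delta_\kappa^d$. Let $U$ be the set
of positive $f\in V$ such that, for all $\alpha\leq\kappa$, the principal submatrix of
$Q_\alpha(f)$ on $F_\alpha$ has signature $(+,-,\ldots,-)$. This is an open cone in $V$,
and $U\subseteq\Lor_\kappa^d$ by the description above.

For any $g\in\HH_n^d$, the submatrices of $Q_\alpha(g)$ and $Q_\alpha(\pi g)$ on $F_\alpha$
differ only in the diagonal entries with $\alpha_k+1=\kappa_k$, which $\pi$ replaces by
zero. Passing to a principal submatrix and lowering diagonal entries cannot increase the
number of nonnegative eigenvalues, and a nonzero symmetric matrix with nonnegative entries
has a positive eigenvalue. So $\pi g\in U$ whenever $g$ is strictly Lorentzian. It follows
that $U$ is nonempty and has closure $\Lor_\kappa^d$.

It remains to check $(*)$. Let $f\in\Lor_\kappa^d$ be positive and not in $U$. There are
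then $\alpha\leq\kappa$ and $\xx\neq0$, supported on $F_\alpha$, with $Q_\alpha(f)\xx=0$.
By the argument of Lemma~\ref{max}, it is enough to prove that $\xx^TQ_\alpha(Af)\xx<0$.
The identities \eqref{key} and \eqref{column} used only $Q_\alpha(f)\xx=0$. Taking into
account the diagonal entries removed by $\pi$, we get
$$
\xx^TQ_\alpha(Af)\xx=\sum_{i,j}\alpha_i\,\xx^TQ_{\alpha-\ee_i+\ee_j}(f)\xx
-\sum_{k\in F_\alpha}b_kx_k^2,
$$
where $b_k=2c_{\alpha+2\ee_k}(f)>0$ if $\alpha_k+2\leq\kappa_k$, and
$b_k=c_{\alpha+2\ee_k}(\LL f)$ otherwise. In the second case $c_{\alpha+2\ee_k}(f)=0$, so
\eqref{coef} gives $b_k\geq\one^TQ_\alpha(f)\ee_k>0$.

Finally let $\alpha_i>0$ and $R=Q_{\alpha-\ee_i+\ee_j}(f)$. We claim that
$\xx^TR\xx\leq0$. If $j=i$ then $R\xx=0$, and if $j\neq i$ and $j\notin F_\alpha$ then
$R=0$. If $j\in F_\alpha$, then \eqref{column} shows that $\one^TR\ee_i>0$ and
$\ee_i^TR\xx=0$. For $\varepsilon>0$ the vector $\uu=\ee_i+\varepsilon\one$ satisfies
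$\uu^TR\uu\geq2\varepsilon\one^TR\ee_i$, so \eqref{cs} gives
$$
\xx^TR\xx\leq\frac{\varepsilon(\one^TR\xx)^2}{2\,\one^TR\ee_i}.
$$
The claim follows by letting $\varepsilon\to0$.
\end{proof}

For $\kappa=\one$ this is the theorem for multiaffine Lorentzian polynomials. It also
covers the multiaffine Lorentzian polynomials that are symmetric within prescribed blocks
of variables, considered in \cite[Theorem~3.1]{Br}. If $\kappa$ lists the sizes of the
blocks, then setting the variables in each block equal identifies this cone linearly with
$\Lor_\kappa^d$, by \cite[Proposition~3.1]{BH}.

\section{Real stable balls}\label{stable}
Recall that a real polynomial is \emph{real stable} if it has no zero whose coordinates all
lie in the open upper half-plane. Let $\St_n^d$ consist of $0$ and the real stable
polynomials in $\HH_n^d$ with nonnegative coefficients. This cone is closed by Hurwitz'
theorem: a locally uniform limit of nowhere vanishing holomorphic functions on a connected
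open set vanishes nowhere or identically.

A form $f$ is \emph{hyperbolic} if $f(\one)\neq0$ and $t\mapsto f(\xx+t\one)$ has only real
zeros for each $\xx\in\RR^n$. It is \emph{strictly hyperbolic} if, in addition, these zeros
are simple whenever $\xx\notin\RR\one$. We use two classical facts.
\begin{itemize}
\item[(G)] (G\aa rding \cite{Gar}.) Let $f$ be hyperbolic, and let $\Gamma$ be the
component of $\{\vv\in\RR^n\mid f(\vv)\neq0\}$ that contains $\one$. Then $f$ has no zeros
in $\RR^n+\mathrm i\Gamma$.
\item[(N)] (Nuij \cite{Nuij}.) The strictly hyperbolic forms are an open subset of
$\HH_n^d$, and every hyperbolic form is a limit of them.
\end{itemize}
By (G), a nonzero form with nonnegative coefficients is real stable if and only if it is
hyperbolic. Write $\partial_\vv=\sum_jv_j\partial_j$ and $D=\partial_\one$. The next lemma
is standard, see \cite{ABG}.

\begin{lemma}\label{order}
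Let $f$ be a hyperbolic form with positive coefficients that vanishes to order exactly
$m\geq0$ at $\xx\in\RR^n$. Then $\partial_\vv^mf(\xx)\neq0$ for all
$\vv\in\RR_{\geq0}^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
The limit $h(\ww)=\lim_{\varepsilon\to0^+}\varepsilon^{-m}f(\xx+\varepsilon\ww)$ is a
nonzero form of degree $m$. By (G) and Hurwitz' theorem, it has no zeros in
$\RR^n+\mathrm i\Gamma$. Since $f$ is positive on $\RR_{\geq0}^n\setminus\{0\}$, we have
$\vv\in\Gamma$. Hence $\partial_\vv^mf(\xx)=m!\,\mathrm i^{-m}h(\mathrm i\vv)\neq0$.
\end{proof}

\begin{lemma}\label{maxS}
Let $f\in\St_n^d$ have positive coefficients. If $T_sf\in\St_n^d$ for all $s<0$ close to
$0$, then $f$ is strictly hyperbolic.
\end{lemma}

\begin{proof}
Otherwise $f(\xx)=Df(\xx)=0$ for some real $\xx\neq0$. By Lemma~\ref{order}, the order $m$
of $f$ at $\xx$ is at least two, and $D^mf(\xx)\neq0$. Put $g_s=D^{m-2}T_sf$ and $g=g_0$.
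By Rolle's theorem, $g_s$ is hyperbolic for $s\leq0$ close to $0$. The form $g$ has
positive coefficients and vanishes to order exactly two at $\xx$. By Lemma~\ref{order}
again, $\partial_\vv^2g(\xx)$ has a constant sign on the connected set
$\RR_{\geq0}^n\setminus\{0\}$. Thus
\begin{equation}\label{signs}
D^2g(\xx)\,\partial_i^2g(\xx)>0\qquad\text{for all } i.
\end{equation}
All derivatives of $f$ of order less than $m$ vanish at $\xx$, so Leibniz' rule gives
$$
\frac{d}{ds}g_s(\xx)\Big|_{s=0}=(D^{m-2}\LL f)(\xx)=-\sum_ix_i^2\,\partial_i^2g(\xx).
$$
A real polynomial $p(t)$ with only real zeros satisfies $pp''\leq(p')^2$ on $\RR$, because
$p'/p$ decreases between its poles. Therefore
$$
G(s)=g_s(\xx)\,D^2g_s(\xx)-\big(Dg_s(\xx)\big)^2\leq0
$$
for $s\leq0$ close to $0$. As $G(0)=0$, this forces $G'(0)\geq0$. But
$G'(0)=-D^2g(\xx)\sum_ix_i^2\,\partial_i^2g(\xx)$ is negative by \eqref{signs}.
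\end{proof}

\begin{theorem}\label{mainS}
For all $n$ and $d$, $\PP\St_n^d$ is homeomorphic to a closed Euclidean ball, of dimension
$\binom{n+d-1}{d}-1$.
\end{theorem}

\begin{proof}
Let $U\subseteq\St_n^d$ be the cone of strictly hyperbolic forms with positive
coefficients. It is open by (N). If $f\in\St_n^d$ is nonzero, for instance $f=w_1^d$, then
for $\varepsilon>0$ the form $f(\ww+\varepsilon(w_1+\cdots+w_n)\one)$ is real stable with
positive coefficients. By (N) it lies in the closure of $U$, and hence so does $f$. Thus
$U$ is nonempty and has closure $\St_n^d$. Proposition~\ref{ball} applies with $A=\LL$, by
Lemmas~\ref{matrix} and~\ref{maxS}.
\end{proof}

\section{Discussion}
The proof identifies a natural center of the balls in Theorems~\ref{main} and~\ref{mainS}.
By \eqref{inward}, the Perron eigenvector of $\LL$, which is the Bose--Hubbard ground
state, is both strictly Lorentzian and strictly hyperbolic.

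Star-shaped sets also appear in the work of Baker, Huh, Kummer and Lorscheid \cite{BHKL} on
Lorentzian polynomials with a fixed support. They show that the closure of such a stratum
need not be a ball, so Theorem~\ref{bounds} does not extend to all $\mathrm M$-convex
supports.

We have not treated the further results of Dong and Shi \cite{DS}, on arbitrary cones and
on multiaffine real stable polynomials. The operator $\LL$ is tied to the positive orthant,
but its truncation is a candidate for the second problem.

\begin{question}
Does the flow generated by $\pi\LL$ map the nonzero polynomials of
$\St_n^d\cap\HH_\kappa^d$ into the interior of this cone in $\HH_\kappa^d$, for every
$\kappa$ and all positive times?
\end{question}

\end{document}
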